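# Retractions in exponential-free linear logic: no finite basis, and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula A is a retract of a formula B when a proof from A to B and a proof from B to A compose to the identity of A. We show that in the unit-free multiplicative, additive and multiplicative-additive fragments of linear logic, no finite set of laws generates this relation, even if laws may quantify over contexts. Deciding it is NP-complete in the first two fragments and NEXP-complete in the third.

## 1 Introduction

**Isomorphisms and retractions of types.** Two types are *isomorphic* when there are mutually inverse programs between them. Keeping only one of the two equations gives a *retraction*, written A ⊴ B: the data of type A can be encoded in B and decoded without loss.

In the simply typed λ-calculus, retractions were studied by de'Liguoro, Piperno and Statman [3] and by Regnier and Urzyczyn [13]. Schubert [14] proved that the existence of an affine retraction is NP-complete, and Stirling [15] gave a complete proof system for the general case.

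In linear logic [7], isomorphisms are well understood as long as there are no exponentials. Balat and Di Cosmo [1] showed that those of the multiplicative fragment MLL are generated by associativity, commutativity and the unit laws. Di Guardia and Laurent [5] extended this to the multiplicative-additive fragment MALL, where distributivity and cancellation must be added. In both cases, finitely many laws suffice.

**Linear retractions: lending a resource and getting it back.** Since a linear decoder cannot erase, one might expect every multiplicative retraction to be an isomorphism. An example due to Beffara (see [4]) shows otherwise:

X ⊴ X ⊗ (X ⊸ X).

The encoder pairs its input with the identity function, and the decoder applies the function to the input.

Additives provide further examples: A ⊴ A & B holds exactly when A ⊢ B is provable [4]. Retraction in MALL is therefore at least as hard as provability, which is PSPACE-complete [11].

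**The question of axiomatizing retractions.** Can retractions, like isomorphisms, be generated by finitely many laws, and how hard are they to recognize? The closest earlier work is that of Di Guardia and Laurent reported in [4]. They characterize the MLL formulas having a given *atom* as a retract, by means of Beffara's retraction, and leave the general case open. They also suggested, on the evidence of a family of nested formulas, that there might be no finite axiomatization. Our multiplicative family is of a similar nested kind.

We answer both questions for the unit-free versions of MLL, of MALL and of the additive fragment ALL.

| Fragment | Finite basis (Theorem 11) | Deciding A ⊴ B (Theorems 14, 16, 17) |
|---|---|---|
| MLL | none | NP-complete, already for A = X₀ ⊗ X₁ ⊗ X₂ |
| ALL | none | NP-complete |
| MALL | none | NEXP-complete, already without ⅋ and negation |

The first column holds even for laws containing variables for arbitrary contexts. The last line shows that retraction in MALL is strictly harder than provability, unless PSPACE = NEXP. It also restricts the proof systems that could describe retractions (Corollary 18).

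## 2 Outline and technical issues

**Retractions with nothing in between.** A complicated retraction does not by itself refute a finite axiomatization, since it might be a long composite of simple ones. So we build formulas B of unbounded depth that have exactly two retracts: B itself and a flat formula A (Propositions 6 and 7). A derivation of A ⊴ B must then go from A to B in one step. A small law can do so only by hiding a deep part of B in a metavariable that occurs once. Changing the value of this metavariable shows that the law is unsound.

**Counting with three variables.** Provability in MLL is NP-hard by an encoding of 3-Partition [10]. The usual encodings represent a number by as many copies of a variable. Here the decoder owns just one copy of each of three variables, and it must still be able to run whatever it receives. We represent a number by a function that keeps borrowing one variable and returning another, and count the exchanges. Since it never holds all three variables, it cannot simulate more exchanges than it performs (Lemma 13).

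**Choosing before knowing.** A decoder that receives P₀ & P₁ must select a component before it sees any ⊕-choice made inside it. Its selection is thus a function of the choices made *outside* this &. By placing some choices outside and the others inside, we prescribe the arguments of this function. The identity equation becomes an inequality between two polynomials (Lemma 15), which can express the truth of a dependency quantified Boolean formula.

**Units.** All formulas in this paper are unit-free. We return to units in Section 8.

## 3 Proof-nets and retractions

**Formulas and proof-nets.** MALL formulas are given by

A, B ::= X | X^⊥ | A ⊗ B | A ⅋ B | A ⊕ B | A & B.

MLL uses only ⊗ and ⅋, and ALL only ⊕ and &. Negation is defined by the De Morgan laws, A ⊸ B stands for A^⊥ ⅋ B, and Γ ⊢ C stands for ⊢ Γ^⊥, C. We write ≡ for equality up to associativity and commutativity. Formulas are seen as trees, and two leaves *meet* at their nearest common ancestor.

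We use the usual one-sided sequent calculus with atomic axioms. Cut is admissible and the ⅋-rule is invertible.

A *resolution* of a formula or sequent is obtained by deleting, from the root upwards, one argument of each additive connective. A *linking* is a resolution together with a partition of its leaves into pairs of dual literals, called *links*.

**Definition 1 (proof-net [8]).** A cut-free proof determines a set of linkings on its conclusion:

- an axiom gives one linking with one link;
- the rules ⅋ and ⊕ keep the links unchanged;
- the rule ⊗ takes all unions of a linking from each premise;
- the rule & takes the union of the two sets.

A *proof-net* is a set obtained in this way. A *morphism* A → B is a proof-net on A ⊢ B.

The identity id_A has one linking for each resolution of A, which links each leaf to its copy. The composite f;g of f: A → B and g: B → C is obtained by taking all pairs of linkings of f and g with the same resolution of B, and following the paths of links through B.

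We use the following standard facts [5, 8, 9]. Proof-nets identify proofs up to rule commutation, and their composition is cut-elimination. They form a category in which the four connectives are functors, ⊕ is a coproduct and & is a product. The isomorphisms are generated by ≡ and by the distributivity of ⊗ over ⊕ and of ⅋ over &.

**Retractions.** We write A ⊴ B if there are f: A → B and g: B → A with f;g = id_A. This is a preorder that contains the isomorphisms and is preserved by the connectives and by negation.

If A is a tensor of distinct variables, there is only one linking on A ⊢ A. For such a formula,

> (∗) A ⊴ B if and only if A ⊢ B and B ⊢ A are provable.

**Lemma 2 (separation).** For any two distinct linkings of a proof-net, some occurrence of & is kept by both resolutions and resolved differently by them.

*Proof.* By induction on the proof. If the last rule is & and the linkings come from different premises, take the & it introduces. In every other case they restrict to distinct linkings of one premise. ∎

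**Lemma 3 (meeting).** Let f: A → B be a morphism between MLL formulas.

1. Two leaves of B linked to each other meet at a ⅋. Two leaves of A linked to each other meet at a ⊗.
2. Suppose leaves a, a′ of A are linked to leaves b, b′ of B. It is impossible that a, a′ meet at a ⅋ while b, b′ meet at a ⊗.

*Proof.* By the Danos–Regnier criterion [2], the graph formed by A^⊥, B and the links becomes acyclic whenever one argument edge of each ⅋ is removed. If two leaves meet at a ⊗, the tree path between them uses at most one argument edge of each ⅋. A violation of (1) would give a forbidden cycle made of one such path and one link. A violation of (2) would give one made of two links and two such paths, one in A^⊥ and one in B. ∎

**Lemma 4 (retracts of multiplicative formulas).** Let B be an MLL formula and let f, g witness C ⊴ B in MALL. Then C is an MLL formula, and both f and g link every leaf of C to a leaf of B.

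*Proof.* Let c, c′ be resolutions of C. Since f;g = id_C, some linking of f uses c and some linking of g uses c′. These linkings compose, because B has only one resolution. Their composite belongs to id_C, so c = c′. Thus C has no additive connective. A link of f or g between two leaves of C would survive in f;g, and id_C has no such link. ∎

**Proposition 5 (upper bounds).** Retraction is in NEXP for MALL, and in NP for MLL and for ALL.

*Proof.* Guess cut-free proofs of A ⊢ B and B ⊢ A, compute their proof-nets, and compare the composite with id_A.

Let n be the size of the input. The proofs have height at most n, hence at most exponential size. By Lemma 2, each of the proof-nets involved has at most 2ⁿ linkings.

In MLL, the proofs have linearly many rules and one linking. In ALL, every sequent in them has two formulas, and by induction the number of axioms above it is at most the product of their numbers of leaves. So these proofs and their proof-nets have polynomial size. ∎

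## 4 All or nothing: indecomposable retractions

**The multiplicative family.** For n ≥ 1, take distinct variables X₁, …, Xₙ, Y₁, …, Yₙ and set

- Nₙ₊₁ = X₁ ⊗ ⋯ ⊗ Xₙ,
- Nᵢ = Xᵢ ⊸ (Yᵢ ⊗ Nᵢ₊₁) for 1 ≤ i ≤ n,
- Aₙ = X₁ ⊗ ⋯ ⊗ Xₙ ⊗ Y₁ ⊗ ⋯ ⊗ Yₙ,
- Bₙ = (X₁ ⊗ ⋯ ⊗ Xₙ) ⊗ N₁.

The function N₁ borrows the Xᵢ one at a time and returns them all at the end.

**Proposition 6 (multiplicative indecomposability).** We have Aₙ ⊴ Bₙ. Every MALL formula C with C ⊴ Bₙ satisfies C ≡ Aₙ or C ≡ Bₙ.

*Proof.* A descending induction on i proves X₁, …, Xᵢ₋₁, Yᵢ, …, Yₙ ⊢ Nᵢ, so Aₙ ⊢ Bₙ. Supplying X₁, …, Xₙ in turn to N₁ proves Bₙ ⊢ Aₙ. By (∗), Aₙ ⊴ Bₙ.

Let f, g witness C ⊴ Bₙ. By Lemma 4, C is multiplicative, has no variable foreign to Bₙ, and has exactly one leaf Yᵢ for each i. The variable Xᵢ occurs three times in Bₙ:

- at a leaf pᵢ of the left factor;
- negated, at a leaf qᵢ which is an argument of the root of Nᵢ;
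- at a leaf rᵢ of Nₙ₊₁.

For all i and j, the leaves pᵢ, qⱼ meet at a ⊗, and the leaves rᵢ, qⱼ meet at a ⅋.

If f links two of pᵢ, qᵢ, rᵢ together, then Xᵢ occurs in C at a single leaf xᵢ, and we call i *contracted*. Otherwise Xᵢ occurs three times in C. The same count applies to g, so g links two of these leaves together exactly when i is contracted. In that case Lemma 3(1) leaves one possibility:

- f links qᵢ to rᵢ, and xᵢ to pᵢ;
- g links qᵢ to pᵢ, and rᵢ to xᵢ.

Suppose that i is contracted and j is not. Both f and g link qⱼ to the unique leaf q of C labeled Xⱼ^⊥. By Lemma 3(2) applied to f, the leaves xᵢ, q meet at a ⊗. By the same lemma applied to g, they meet at a ⅋. This is absurd, so either all indices are contracted or none is.

If all are contracted, f links the leaves of C to the leaves pᵢ and Yᵢ of Bₙ. Any two of these meet at a ⊗. By Lemma 3(2), C contains no ⅋, so C ≡ Aₙ.

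If none is contracted, f and g give mutually inverse bijections between the leaves of C and those of Bₙ. By Lemma 3(2), applied to both, corresponding pairs of leaves meet at the same connective. This determines a formula up to ≡, by induction: the factors of a maximal tensor are the connected components of the relation "meet at a ⅋", and dually. So C ≡ Bₙ. ∎

**The additive family.** Take distinct variables X, Yᵢ, Zᵢ and set

- Tᵢ = X ⊕ Yᵢ for i ≥ 1,
- D₀ = X, and Dᵢ = Tᵢ & Gᵢ₋₁ for i ≥ 1,
- Gᵢ = Zᵢ ⊕ Dᵢ for i ≥ 0.

**Proposition 7 (additive indecomposability).** We have X ⊴ X & Gₙ. Every ALL formula C with C ⊴ X & Gₙ satisfies C = X or C ≡ X & Gₙ.

The proof, given in Appendix A, shows that every endomorphism of X & Gₙ other than the identity factors through X.

## 5 Laws and their limits

We allow laws to mention contexts as well as formulas. Without this, even the simple family K[A] ⊴ K[A] ⊗ (A ⊸ A), where K is a multiplicative context, would not count as a single law.

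**Definition 8 (law, basis).** Fix one of the three fragments. A *scheme* is built from literals and the connectives of the fragment, together with metavariables μ and their duals μ^⊥. Each metavariable has an arity h ≥ 0 and is applied to h schemes.

An *instantiation* σ assigns to μ a formula of the fragment with h holes, each occurring exactly once. It assigns the dual context to μ^⊥.

A *law* is a pair (L, R) of schemes. It is *sound* if Lσ ⊴ Rσ for every σ. Its *steps* are the pairs (K[Lσ], K[Rσ]), where K is a one-hole context. A *basis* is a set of sound laws whose steps generate ⊴ by reflexivity and transitivity.

Working modulo isomorphism or closing under negation would make no difference to the existence of a finite basis, since either adds only finitely many laws.

**Definition 9 (comb).** Let A and C be formulas. An *m-comb in C over A* consists of 2m consecutive vertices on a branch of C, whose labels alternate between two different connectives. The argument off the branch of every second vertex is called a *tooth*. We require of each tooth that:

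1. it contains a variable that occurs only once in C, counting both polarities;
2. replacing it by a fresh variable gives a formula C′ such that A ⊢ C′ is not provable.

**Lemma 10 (obstruction).** Suppose that, for every m ≥ 1, the fragment has formulas A ⊴ B such that:

- A contains at most one kind of connective;
- every retract of B in the fragment is ≡ A or ≡ B;
- every formula C ≡ B has an m-comb over A.

Then the fragment has no finite basis.

*Proof.* Suppose it has one, whose right-hand sides have at most s symbols. Take A and B for m = (s+1)².

There is a sequence of steps from A to B, and each formula in it is a retract of B. So one of the steps is of the form (K[Lσ], K[Rσ]) with K[Lσ] ≡ A and C = K[Rσ] ≡ B.

Divide the vertices of C into at most s+1 *pieces*: one for K, and one for each occurrence of a symbol in R. Each nonempty piece is connected, so it meets a branch in an interval. Hence some piece contains 2s+2 consecutive vertices of the comb.

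This piece contains two kinds of connectives. It is not K, which is part of a formula ≡ A, and it is not a single connective or literal of R. It is therefore the instance of an occurrence of some μ or μ^⊥.

Both σ(μ) and its dual contain two kinds of connectives, so μ does not occur in L in either polarity.

The piece contains the parents of s+1 disjoint teeth and has at most s holes, so it contains a whole tooth. By condition 1 of Definition 9, μ occurs only once in R.

Modify σ(μ) so that this tooth becomes a fresh variable, and call the result σ′. Then K[Lσ′] = K[Lσ] ≡ A, while K[Rσ′] is C with the tooth replaced. By soundness, A is a retract of K[Rσ′]. This contradicts condition 2. ∎

**Theorem 11 (no finite basis).** None of MLL, MALL and ALL has a finite basis of retractions.

*Proof.* For MLL and MALL, use Proposition 6 with n = m+1. Consider the roots of Nᵢ and of Yᵢ ⊗ Nᵢ₊₁ for 1 ≤ i ≤ m. None of them is adjacent to a vertex with the same connective, so associativity does not affect them. In every C ≡ Bₙ they form an m-comb over Aₙ with teeth Y₁, …, Yₘ. Condition 2 holds because a fresh variable occurring once cannot be linked.

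For ALL, use Proposition 7 with n = m. For the same reason, the roots of Gₙ, Dₙ, …, G₁, D₁ form an m-comb over X in every C ≡ X & Gₙ, with teeth Tₙ, …, T₁. To check condition 2, read & and ⊕ classically and make only X true. If Tᵢ is replaced by a fresh variable, then Gᵢ, …, Gₙ all become false.

Lemma 10 applies in each case. ∎

## 6 Hand over hand: hardness of multiplicative retractions

In this section there are three variables X₀, X₁, X₂, whose indices are read modulo 3. Let A = X₀ ⊗ X₁ ⊗ X₂ and define

- H₀ = X₀, and Hₖ = Xₖ₋₁ ⊸ (Xₖ ⊗ Hₖ₋₁) for k ≥ 1,
- E(a) = X₀ ⊸ H₃ₐ for a ≥ 1.

Intuitively, Hₖ holds Xₖ and has k exchanges left to perform.

**Lemma 12 (running the exchanges).** The following sequents are provable:

1. ⊢ E(a);
2. A, E(a) ⊢ A;
3. E(a₁), …, E(aᵣ) ⊢ E(a₁ + ⋯ + aᵣ), for r ≥ 1.

*Proof.* Each of the sequents

Xₖ ⊢ Hₖ,  Hₖ, Xₖ₊₁, Xₖ₊₂ ⊢ A,  Hₖ, E(a) ⊢ Hₖ₊₃ₐ

is immediate for k = 0, and follows for k ≥ 1 from the case k−1:

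- In the first, introduce the implication on the right and output Xₖ.
- In the second, apply Hₖ to Xₖ₊₂ = Xₖ₋₁.
- In the third, introduce the implication on the right, apply Hₖ to the new hypothesis, and output the resulting Xₖ.

The first two sequents give (1) and (2) for k = 3a. Repeated cuts on the third, starting from H₀ = X₀, give (3). ∎

**Lemma 13 (no shortcut).** If E(a₁), …, E(aᵣ) ⊢ E(t) is provable, then a₁ + ⋯ + aᵣ ≤ t.

The proof is in Appendix B.

**Theorem 14 (multiplicative complexity).** Deciding whether X₀ ⊗ X₁ ⊗ X₂ is a retract of a given MLL formula is NP-complete. Hence so is retraction in MLL.

*Proof.* The upper bound is Proposition 5.

Let a₁, …, aᵣ, m, t be positive integers in unary, with a₁ + ⋯ + aᵣ = mt. It is NP-hard to decide whether the aᵢ can be divided into m groups of sum t, by the strong NP-completeness of 3-Partition [6]. Set

- F = E(a₁) ⊗ ⋯ ⊗ E(aᵣ),
- P = E(t) ⊗ ⋯ ⊗ E(t), with m factors,
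- B = A ⊗ (F ⊸ P).

The formula B is computable in polynomial time. Lemma 12(1) gives ⊢ F, and Lemma 12(2) gives A, P ⊢ A. So B ⊢ A is always provable. By (∗), A ⊴ B is equivalent to A ⊢ B.

In a provable MLL sequent, each variable occurs equally often in both polarities; we say that the sequent is *balanced*. A cut-free proof of X₀, X₁, X₂ ⊢ B must end with the tensor of B, and balance sends all three hypotheses to A. Thus A ⊢ B is equivalent to ⊢ F ⊸ P, that is, to

E(a₁), …, E(aᵣ) ⊢ P.

If the required division exists, this sequent is provable by Lemma 12(3).

Conversely, consider a cut-free proof of it with m ≥ 2. Each formula of the sequent is balanced on its own. So the last rule cannot act on some E(aᵢ), since one premise would consist of X₀ and balanced formulas. It therefore splits P. Repeating this argument divides the hypotheses into m groups, each of which proves E(t). By Lemma 13 each group has sum at most t. The total is mt, so each has sum exactly t. ∎

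## 7 Choosing in the dark: hardness with additives

A formula is *positive* if it is built from unnegated variables using ⊗ and ⊕. Reading these as product and sum gives a commutative polynomial [P] with coefficients in ℕ. The coefficient of a monomial counts the resolutions of P with that multiset of leaves. We compare polynomials coefficient by coefficient.

Below, an empty tensor factor or an empty summand is simply omitted. Its polynomial is 1 or 0, respectively.

**Lemma 15 (counting criterion).** Let A, Q and P(j,b), for j in a finite set J and b ∈ {0,1}, be positive formulas. Let each M(j) be a tensor of variables; Q and the M(j) may be omitted. Assume that:

- [P(j,0)] and [P(j,1)] contain the same monomials;
- every monomial of [Q] and of [M(j)][P(j,b)] occurs in [A].

Let

B = Q ⊕ ⨁ⱼ ( M(j) ⊗ (P(j,0) & P(j,1)) ).

Then A ⊴ B if and only if some β: J → {0,1} satisfies

[A] ≤ [Q] + Σⱼ [M(j)] [P(j,β(j))].

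*Proof.* Let S(β) be the positive formula obtained from B by keeping argument β(j) of the j-th &. The inequality says that [A] ≤ [S(β)].

Suppose it holds. By distributivity, A and S(β) are isomorphic to coproducts of monomials. The inequality gives an injection from the summands of A to those of S(β) that preserves monomials. It has a left inverse that also preserves monomials, since every monomial of S(β) occurs in A. Hence A ⊴ S(β).

Likewise, the first assumption gives a morphism P(j,β(j)) → P(j,1−β(j)). Pairing it with the identity and then projecting shows P(j,β(j)) ⊴ P(j,0) & P(j,1). So S(β) ⊴ B, and A ⊴ B follows.

Conversely, let f, g witness A ⊴ B. The occurrences of & in the sequent ⊢ B^⊥, A are exactly the duals of the occurrences of ⊕ in B. Lemma 2 therefore has two consequences for g.

1. Distinct linkings of g have distinct resolutions of B.
2. Two linkings that select summand j select the same argument of its &. Otherwise, the only occurrences of ⊕ in B kept by both would be those leading to summand j, and there they agree.

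Let β(j) be the argument given by (2), or 0 if no linking selects summand j. The resolution of B in any linking of g is then a resolution of S(β).

Since f;g = id_A, we can choose, for each resolution of A, a linking of g that uses it. By (1), this gives an injection from the resolutions of A to those of S(β). It preserves monomials: neither A nor B has a negated leaf, so every link joins a leaf of A to a leaf of B. Thus [A] ≤ [S(β)]. ∎

**Theorem 16 (additive complexity).** Retraction in ALL is NP-complete.

*Proof.* By Proposition 5, it suffices to reduce CNF satisfiability. Take a variable Z(c) for each clause c, and let |c| be the number of Boolean variables in c.

Let A be the sum containing |c|+1 copies of each Z(c). For a Boolean variable v of the instance, let P(v,b) contain one copy of Z(c) for each clause c that mentions v, and a second copy if setting v = b satisfies c. Let

B = ⨁ᵥ (P(v,0) & P(v,1)).

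Lemma 15 applies. At the monomial Z(c), its inequality reads

|c| + 1 ≤ |c| + #{v : setting v = β(v) satisfies c}.

So A ⊴ B if and only if some assignment β satisfies every clause. ∎

With tensors, a short formula can describe an exponentially large set J. A *dependency quantified Boolean formula* consists of:

- universal variables;
- existential variables y₁, …, yₖ;
- a set Uᵢ of universal variables for each yᵢ;
- a Boolean formula φ in all these variables.

It is *true* if there are functions sᵢ: {0,1}^Uᵢ → {0,1} such that φ holds under every assignment ρ satisfying ρ(yᵢ) = sᵢ(ρ|Uᵢ) for all i. Deciding truth is NEXP-complete [12].

We may assume that φ is in disjunctive normal form. Indeed, add a universal variable for each subformula of φ, belonging to no Uᵢ. Replace φ by the statement that either the variable of φ is true, or some new variable violates the local equation defining the value of its subformula. This is a disjunction of polynomially many terms of at most three literals. It holds for all values of the new variables exactly when φ holds.

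**Theorem 17 (multiplicative-additive complexity).** Retraction in MALL is NEXP-complete. It remains so when A is positive and B is built from unnegated variables using ⊗, ⊕ and &.

*Proof.* The upper bound is Proposition 5.

Take a dependency quantified formula in disjunctive normal form, with set of variables V. Discard contradictory terms, and view each remaining term as a partial assignment.

For each v ∈ V take two propositional variables v⟨0⟩ and v⟨1⟩. For W ⊆ V, let C(W) be the tensor of the formulas v⟨0⟩ ⊕ v⟨1⟩ for v ∈ W. For a partial assignment u, let M(u) be the tensor of the variables v⟨u(v)⟩. With t ranging over the terms, define

- A = C(V) ⊕ ⋯ ⊕ C(V), with k+1 summands;
- Q = ⨁ₜ ( M(t) ⊗ C(V ∖ dom t) );
- P(i,b) = ( yᵢ⟨b⟩ ⊕ yᵢ⟨1−b⟩ ⊕ yᵢ⟨1−b⟩ ) ⊗ C(V ∖ (Uᵢ ∪ {yᵢ}));
- B = Q ⊕ ⨁ᵢ ( C(Uᵢ) ⊗ (P(i,0) & P(i,1)) ).

These formulas are computable in polynomial time. By distributivity, B is isomorphic to

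Q ⊕ ⨁ᵢ ⨁ᵤ ( M(u) ⊗ (P(i,0) & P(i,1)) ),

where u ranges over {0,1}^Uᵢ.

This formula satisfies the assumptions of Lemma 15. Both [P(i,0)] and [P(i,1)] contain exactly the monomials of the assignments to V ∖ Uᵢ. Every monomial of [Q] or of [M(u)][P(i,b)] is that of a total assignment, and so occurs in [A].

A function β on the pairs (i,u) is the same thing as a family of functions sᵢ(u) = β(i,u). At the monomial of a total assignment ρ, the inequality of Lemma 15 reads

k + 1 ≤ #{t : ρ satisfies t} + k + #{i : ρ(yᵢ) ≠ sᵢ(ρ|Uᵢ)}.

It says that ρ satisfies φ or disagrees with some sᵢ. Hence A ⊴ B if and only if the dependency quantified formula is true. ∎

This also constrains proof systems that have premises, auxiliary judgments and side conditions. Call such a system *polynomially bounded* if it has these two properties:

- Every derivable judgment of length n has a derivation whose judgments have length polynomial in n.
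- Given a judgment and a set of judgments, all of length at most N, one can decide in time 2^poly(N) whether the former follows from the latter by one rule.

The size of derivations is not bounded, and side conditions may include MALL provability.

**Corollary 18 (proof systems).** Unless EXP = NEXP, no polynomially bounded proof system derives exactly the valid judgments A ⊴ B of MALL.

*Proof.* There are only exponentially many judgments within the length bound. Saturating them under the rules would decide retraction in exponential time. ∎

## 8 Conclusions and perspectives

**Two leaves.** The MLL formulas that have a given atom as a retract admit an explicit description [4]. With a retract of three leaves, the problem is already NP-complete. Our argument needs three variables, because with two, an exchange would hold all of them at once. We do not know the complexity for a fixed retract with two leaves.

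**Units.** Our upper bounds compare proof-nets, and our indecomposability results classify unit-free retracts. Extending either to formulas with units requires a further argument, which we have not given. The reduction to the unit-free case carried out for isomorphisms in [5] is a natural starting point.

**Conditional laws.** Theorem 11 concerns unconditional laws, the format in which isomorphisms are axiomatized. For MALL, Corollary 18 covers a much wider class of systems under a complexity assumption. For MLL and ALL, our results leave room for informative systems with side conditions, in the style of [15].

## References

1. V. Balat and R. Di Cosmo. A linear logical view of linear type isomorphisms. *CSL*, 1999.
2. V. Danos and L. Regnier. The structure of multiplicatives. *Archive for Mathematical Logic* 28, 1989.
3. U. de'Liguoro, A. Piperno and R. Statman. Retracts in simply typed λβη-calculus. *LICS*, 1992.
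4. R. Di Guardia. *Identity of Proofs and Formulas using Proof-Nets in Multiplicative-Additive Linear Logic*. PhD thesis, ENS de Lyon, 2024.
5. R. Di Guardia and O. Laurent. Type isomorphisms for multiplicative-additive linear logic. *Logical Methods in Computer Science* 21(4), article 24, 2025.
6. M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
7. J.-Y. Girard. Linear logic. *Theoretical Computer Science* 50, 1987.
8. D. Hughes and R. van Glabbeek. Proof nets for unit-free multiplicative-additive linear logic. *ACM Transactions on Computational Logic* 6(4), 2005.
9. R. van Glabbeek and D. Hughes. MALL proof nets identify proofs modulo rule commutation. Preprint, 2016.
10. M. Kanovich. Horn programming in linear logic is NP-complete. *LICS*, 1992.
11. P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar. Decision problems for propositional linear logic. *Annals of Pure and Applied Logic* 56, 1992.
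12. G. Peterson, J. Reif and S. Azhar. Lower bounds for multiplayer noncooperative games of incomplete information. *Computers & Mathematics with Applications* 41, 2001.
13. L. Regnier and P. Urzyczyn. Retractions of types with many atoms. arXiv:cs/0212005, 2002.
14. A. Schubert. On the building of affine retractions. *Mathematical Structures in Computer Science* 18, 2008.
15. C. Stirling. Proof systems for retracts in simply typed lambda calculus. *ICALP*, 2013.

# Technical Appendix

## A Proof of additive indecomposability (Proposition 7)

An induction gives X ⊢ Gₙ. Pairing this proof with id_X and then projecting shows X ⊴ X & Gₙ.

We use two facts about ALL. First, a provable sequent is classically valid. Second, suppose S is a variable or a product, and S′ is a variable or a sum. Then a cut-free proof of S ⊢ S′ is an axiom, or factors through a projection of S, or factors through an injection into S′.

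**The only endomorphism of Gᵢ is the identity.** This is clear for G₀, and likewise for each Tᵢ, since these are sums of two distinct variables. Let i ≥ 1. Each line below refutes the listed sequents.

| Variables made true | Unprovable sequents |
|---|---|
| Yᵢ | Tᵢ ⊢ Gᵢ and Tᵢ ⊢ Gᵢ₋₁ |
| Zᵢ₋₁ | Gᵢ₋₁ ⊢ Gᵢ and Gᵢ₋₁ ⊢ Tᵢ |
| X | Dᵢ ⊢ Zᵢ, Dᵢ ⊢ Yᵢ and Dᵢ ⊢ Zᵢ₋₁ |
| Yᵢ and Zᵢ₋₁ | Dᵢ ⊢ X and Dᵢ ⊢ Dᵢ₋₁ |

An endomorphism of Gᵢ is determined by its restrictions to Zᵢ and Dᵢ. The first is the injection, since Zᵢ occurs once in Gᵢ. By the table, the second is an endomorphism of Dᵢ followed by the injection.

This endomorphism has components Dᵢ → Tᵢ and Dᵢ → Gᵢ₋₁. By the table again, each is the corresponding projection followed by an endomorphism, of Tᵢ or of Gᵢ₋₁ respectively. Both endomorphisms are identities, the second by induction. This proves the claim.

**The endomorphisms of B = X & Gₙ.** Let π₁, π₂ be the projections of B.

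The formula Gₙ entails none of its proper subformulas. For the subformula Zₙ, make only X true. For any other, make only Zₙ true.

It follows, by induction on a proper subformula S of Gₙ, that every morphism B → S factors through π₁. If S is a product, apply the induction hypothesis to the two components. Otherwise the morphism factors through π₁, through π₂, or through an injection. The second case has just been excluded, and the third is covered by the induction hypothesis.

In particular, the only morphism B → X is π₁. The same case analysis, together with the previous claim, shows that a morphism B → Gₙ either equals π₂ or factors through π₁. So every endomorphism of B is the identity or factors through X.

**The retracts of B.** Let f, g witness C ⊴ B, and consider the endomorphism g;f.

If g;f = id_B, then C is isomorphic to B. No distributivity law applies to an ALL formula, so C ≡ B.

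Otherwise g;f = u;v for some u: B → X and v: X → B. Then (f;u);(v;g) = f;g;f;g = id_C, so C ⊴ X. By Lemma 4, C = X. ∎

## B Proof that there is no shortcut (Lemma 13)

The *balance* of a formula is the vector in ℤ³ that counts, for each i, the occurrences of Xᵢ minus those of Xᵢ^⊥. Write eᵢ for the balance of Xᵢ, with indices modulo 3. Then Hₖ has balance eₖ, and E(a) has balance 0.

A *store* is a multiset of variables, formulas Hₖ with k ≥ 1, and formulas E(a). Its *weight* w is the sum of the weights of its members, where

w(Xᵢ) = 0,  w(Hₖ) = k,  w(E(a)) = 3a.

We rewrite stores by two rules:

- **start:** X₀, E(a) ⇝ H₃ₐ;
- **exchange:** Xⱼ₋₁, Hⱼ ⇝ Xⱼ, Hⱼ₋₁, for j ≥ 1.

Both preserve balance and decrease size. A start preserves the weight, and an exchange decreases it by one.

**Left rules.** Let Γ be a store and let C be a variable or a tensor. A cut-free proof of Γ ⊢ C is an axiom, or ends with the tensor of C, or ends with a rule on a member Xᵢ ⊸ W of Γ.

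In the last case, C goes to the premise containing W. Indeed, W has a nonzero, nonnegative balance and all members of Γ have nonnegative balance, so that premise could not be balanced without C. The premises are therefore

Γ₁ ⊢ Xᵢ and Γ₂, W ⊢ C.

If W is a tensor, invertibility lets us replace it by its two arguments. The second premise then has a store on its left.

**Claim 1. If Γ is a store and Γ ⊢ Xᵢ is provable, then Γ consists of Xᵢ alone.**

We argue by induction on the size of Γ. Suppose the proof is not an axiom, so that it ends with a left rule. By induction, the store in the first premise is a single variable. The store Γ′ of the second premise is thus obtained from Γ by one rewriting step. By induction again, Γ′ consists of Xᵢ alone. But a start produces a formula that is not a variable, and an exchange produces two formulas. This is a contradiction.

By Claim 1, every left rule as above performs one rewriting step on the store.

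**Claim 2. A rewriting sequence from a store of balance eₖ + eₖ₋₁ contains at most one exchange.**

Apart from formulas E(a), such a store has exactly two members, of balances eₖ and eₖ₋₁. An exchange uses both. Its index j satisfies {j, j−1} = {k, k−1} modulo 3, which forces j = k modulo 3. So an exchange requires the member of balance eₖ₋₁ to be a variable, and the member of balance eₖ not to be one.

After an exchange, these two members are Hⱼ₋₁ and Xₖ.

- If 3 does not divide k, no start can consume Xₖ. The member of balance eₖ remains a variable.
- If 3 divides k, then j ≥ 3. The member Hⱼ₋₁ is not a variable, and no start changes it.

In neither case can a second exchange take place.

**Claim 3. If Γ is a store and Γ ⊢ Hₖ is provable, then w(Γ) ≤ k.**

We argue by induction on k. The case k = 0 is Claim 1. For k ≥ 1, invertibility gives

Γ, Xₖ₋₁ ⊢ Xₖ ⊗ Hₖ₋₁.

Apply the analysis of left rules repeatedly. Since size decreases, the store Γ, Xₖ₋₁ rewrites to a store Γ′ for which a proof ends with the tensor on the right. Thus Γ′ = Γ₁, Γ₂, where Γ₁ ⊢ Xₖ and Γ₂ ⊢ Hₖ₋₁ are provable.

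Claim 1 and the induction hypothesis give w(Γ′) ≤ k−1. The stores in this rewriting sequence have balance eₖ + eₖ₋₁, so by Claim 2 it contains at most one exchange. Hence w(Γ) ≤ k.

Finally, suppose E(a₁), …, E(aᵣ) ⊢ E(t) is provable. By invertibility, so is X₀, E(a₁), …, E(aᵣ) ⊢ H₃ₜ. Claim 3 gives 3(a₁ + ⋯ + aᵣ) ≤ 3t. ∎
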